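\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}

\title{Exact spectral counts for linear Hamiltonian systems on $\mathbb{R}$
without asymptotic limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
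\maketitle

\begin{abstract}
For linear Hamiltonian systems on $\R$ that depend monotonically on the spectral
parameter near $\pm\infty$, we express the number of eigenvalues in
$(\lambda_1,\lambda_2)$ as a Maslov index. The dependence may be nonlinear, no limits
at infinity are required, and continuity of the decaying subspaces in $\lambda$ is not
assumed. The endpoints may be eigenvalues or points of the essential spectrum. In the
limit-point case we obtain a formula for every interval, whether or not decaying
solutions exist at its endpoints. Outside that case a condition on the boundary form is
needed, and we show that the scalar theorem of Gesztesy, Simon, and Teschl is false
for $2\times2$ Sturm-Liouville systems.
\end{abstract}

\section{Introduction}\label{introduction}

This paper is concerned with counting the eigenvalues of
\begin{equation}\label{hammy}
Jy'=\B(x;\lambda)y,\quad x\in\R,\quad y(x;\lambda)\in\C^{2n},\qquad
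J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},
\end{equation}
for $\lambda$ in an interval $I=[\lambda_1,\lambda_2]$. Our starting point is Theorem 1.1
of Howard \cite{Ho2020}, which rests on three hypotheses.
\begin{enumerate}
\item[(B1)] The solutions that are square integrable near $-\infty$, and near $+\infty$,
form $n$-dimensional spaces $\ell(x;\lambda)$ and $\tilde\ell(x;\lambda)$, with frames
$\X$ and $\tilde\X$ that are absolutely continuous in $\lambda$.
\item[(B2)] The limits $\ell_\pm(\lambda)$ and $\tilde\ell_+(\lambda)$ of these spaces as
$x\to\pm\infty$ exist, and $\ell_-(\lambda)\cap\tilde\ell_+(\lambda)=\{0\}$ throughout $I$.
\item[(B3)] $\int_{-\infty}^c\X^*\B_\lambda\X\,dx>0$ for large $c$.
\end{enumerate}
With $\N$ denoting the number of eigenvalues, its conclusion is
\begin{equation}\label{howard}
\begin{aligned}
\N([\lambda_1,\lambda_2))={}&-\mas(\ell(\cdot;\lambda_2),\tilde\ell_+(\lambda_2);(-\infty,+\infty])\\
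&+\mas(\ell(\cdot;\lambda_1),\tilde\ell_+(\lambda_1);(-\infty,+\infty]).
\end{aligned}
\end{equation}
Hypothesis (B2) typically fails for periodic and almost periodic backgrounds, and at
the edge of the essential spectrum. Our aim is an exact count that needs neither (B2)
nor the regularity in (B1).

A \emph{weight} is a locally integrable matrix function $H\ge0$, and $L^2_H$ has norm
$\|y\|_H^2=\int y^*Hy\,dx$. We fix a weight $W$, and say that a function \emph{lies left}
or \emph{lies right} if it belongs to $L^2_W$ near $-\infty$ or $+\infty$, respectively.
The setting of \cite{Ho2020} is $W=I_{2n}$.

\begin{definition}
Let $B$ be locally integrable and self-adjoint, and let $H$ be a weight. The space
$\D^\pm(B,H)$ consists of the locally absolutely continuous functions $y$, defined near
$\pm\infty$, with $y\in L^2_H$ and $Jy'-By=Hf$ for some $f\in L^2_H$. Green's formula
shows that the boundary form
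\[
[y,z]_\pm:=\lim_{x\to\pm\infty}z(x)^*Jy(x)
\]
exists on this space. We apply it to matrices column by column.
\end{definition}

Writing $\B(\lambda)=\B(\cdot;\lambda)$, we make the following assumptions.

\medskip
{\bf (A)} Each $\B(\lambda)$ is locally integrable and self-adjoint. There are constants
$C,R\ge0$ such that, for a.e.\ $x$, the function $\B(x;\cdot)$ is differentiable on $I$
with $-CW\le\B_\lambda\le CW$, and $\B_\lambda\ge0$ if $|x|\ge R$.

\medskip
{\bf (B)} For each $\lambda\in I$ we are given $2n\times n$ solutions $\X(\cdot;\lambda)$
and $\tilde\X(\cdot;\lambda)$ of (\ref{hammy}), of rank $n$, that lie left and right
respectively. For all $\lambda,\mu\in I$,
\[
[\X(\cdot;\lambda),\X(\cdot;\mu)]_-=0,\qquad
[\tilde\X(\cdot;\lambda),\tilde\X(\cdot;\mu)]_+=0 .
\]

The ranges $\ell(x;\lambda)$ and $\tilde\ell(x;\lambda)$ of these frames are Lagrangian,
that is, $n$-dimensional and annihilated by the form $z^*Jy$. We call $\lambda$ an
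eigenvalue if they intersect nontrivially, and $\N$ counts eigenvalues according to the
dimension of the intersection. When $W\ge I_{2n}$ the two limits vanish automatically,
so {\bf (B)} only asks that $n$ solutions lie left and $n$ lie right. In general the
limits allow for separated boundary conditions.

\medskip
{\bf (C)} Let $\lambda,\mu\in I$ and $H=|\B(\mu)-\B(\lambda)|$. If
$y,z\in\D^+(\B(\lambda),H)$ satisfy
$[y,\tilde\X(\cdot;\lambda)]_+=[z,\tilde\X(\cdot;\lambda)]_+=0$, then $[y,z]_+=0$. The
same holds at $-\infty$ with $\X$ in place of $\tilde\X$.

\medskip
{\bf (D)} Every eigenfunction satisfies $\int_\R y^*\B_\lambda y\,dx>0$.
\medskip

Assumption {\bf (C)} says that the frames determine the boundary conditions. It is
automatic outside the essential spectrum, in the limit-point case with $\B_\lambda$
comparable to $W$, and for real systems with $n=1$ (Lemma \ref{c-lemma}). Given
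{\bf (A)}, Assumption {\bf (D)} is weaker than (B3).

A \emph{solution path} is a Lagrangian subspace transported by the flow of a Hamiltonian
system. For solution paths $r_1,r_2$ of (\ref{hammy}) at $\lambda_1,\lambda_2$, we set
\begin{equation}\label{mas-r}
\mas(r_1,r_2;\R):=\lim_{a\to-\infty,\ b\to+\infty}
\Big(\mas(r_1,r_2;[a,b])-\dim(r_1(b)\cap r_2(b))\Big),
\end{equation}
with the conventions of \cite{Ho2020} on $[a,b]$. We will see that the limit exists in
$\mathbb Z\cup\{+\infty\}$. Our main result is the following.

\begin{theorem}\label{main-theorem}
Let {\bf (A)}--{\bf (D)} hold. Then
\begin{equation}\label{main-formula}
\N((\lambda_1,\lambda_2))=\mas(\ell(\cdot;\lambda_1),\tilde\ell(\cdot;\lambda_2);\R),
\end{equation}
whether the two sides are finite or infinite. If they are finite, then $\ell$ and
$\tilde\ell$ are continuous on $\R\times I$.
\end{theorem}

\begin{remark}\label{nullity-remark}
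Suppose $H=\B(\lambda_2)-\B(\lambda_1)\ge0$ on $\R$, and no nontrivial solution at
$\lambda_1$ satisfies $Hy=0$ a.e.\ on an interval. Then
$\mas(r_1,r_2;\R)=\sum_x\dim(r_1(x)\cap r_2(x))$, and (\ref{main-formula}) reads
\[
\N((\lambda_1,\lambda_2))=\sum_{x\in\R}\dim\ker\big(\X(x;\lambda_1)^*J\tilde\X(x;\lambda_2)\big).
\]
\end{remark}

The count can also be put in the form (\ref{howard}). To a Lagrangian subspace with frame
$\binom XY$ we attach the unitary matrix $U(\ell)=(X+iY)(X-iY)^{-1}$. Let
$\angle(\ell,\ell')$ be the sum of the arguments, taken in $[0,2\pi)$, of the eigenvalues
of $U(\ell)U(\ell')^{-1}$, and set
\[
\iota(\ell,\ell',\ell''):=\frac1{2\pi}
\big(\angle(\ell,\ell')+\angle(\ell',\ell'')-\angle(\ell,\ell'')\big).
\]
This is a version of Duistermaat's triple index \cite{Du1976}. It takes values in
$\{0,\dots,n\}$, and it vanishes if $\ell'$ equals $\ell$ or $\ell''$.

\begin{theorem}\label{target-theorem}
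Let {\bf (A)}--{\bf (D)} hold, with $\N(I)<\infty$. Write $\ell_i^a=\ell(a;\lambda_i)$ and
$\tilde\ell_i^b=\tilde\ell(b;\lambda_i)$. For all sufficiently large $-a$ and $b$,
\begin{align*}
\N([\lambda_1,\lambda_2))={}&-\mas(\ell(\cdot;\lambda_2),\tilde\ell_2^b;[a,b])
+\mas(\ell(\cdot;\lambda_1),\tilde\ell_1^b;[a,b])\\
&+\iota(\ell_1^a,\ell_2^a,\tilde\ell_2^b)+\iota(\ell_1^a,\tilde\ell_2^b,\tilde\ell_1^b).
\end{align*}
The last two terms vanish if $\ell(a;\lambda)\cap\tilde\ell(b;\lambda)=\{0\}$ for all
$\lambda\in I$. The first two terms eventually equal those of (\ref{howard}) if, for
$i=1,2$, {\rm (B2)} holds at $\lambda_i$ and
\begin{equation}\label{limit-dimension}
\dim(\ell_+(\lambda_i)\cap\tilde\ell_+(\lambda_i))
=\dim(\ell(0;\lambda_i)\cap\tilde\ell(0;\lambda_i)).
\end{equation}
\end{theorem}

Condition (\ref{limit-dimension}) holds for asymptotically hyperbolic systems. It is
absent from the November 2020 version of \cite{Ho2020}, but without it (\ref{howard}) can
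fail (Section \ref{morse-example}).

In the limit-point case we can dispense with {\bf (B)} as well. Here we assume the
following.

\medskip
{\bf (LP1)} Each $\B(\lambda)$ is locally integrable and self-adjoint. For a.e.\ $x$,
$\B(x;\cdot)$ is continuous on $I$ and differentiable on $(\lambda_1,\lambda_2)$. For
$\lambda$ in any compact $K\subset(\lambda_1,\lambda_2)$ we have
$C_K^{-1}W\le\B_\lambda\le C_KW$.

\medskip
{\bf (LP2)} For $\lambda\in(\lambda_1,\lambda_2)$ the boundary forms vanish on
$\D^\pm(\B(\lambda),W)$, and no nontrivial solution of (\ref{hammy}) satisfies $Wy=0$
a.e.\ on $\R$.
\medskip

The maximal linear relation $\mathcal L(\lambda)=\{(y,f):Jy'-\B(\lambda)y=Wf\}$ in
$L^2_W(\R)$ is then self-adjoint, being symmetric and the adjoint of the minimal relation
\cite{BHSW2011}. We set $\N^*=\infty$ if $0\in\sigma_{\ess}(\mathcal L(\lambda))$ for some
$\lambda\in(\lambda_1,\lambda_2)$, and otherwise
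$\N^*=\sum_{\lambda_1<\lambda<\lambda_2}\dim\ker\mathcal L(\lambda)$. For
$\B=B_0+\lambda W$, this is the rank of the spectral projection onto
$(\lambda_1,\lambda_2)$.

\begin{theorem}\label{lp-theorem}
Let {\bf (LP1)} and {\bf (LP2)} hold. Then
\[
\N^*=\min_{r_1,r_2}\mas(r_1,r_2;\R),
\]
where $r_i$ ranges over all solution paths at $\lambda_i$. Suppose $\N^*<\infty$. Then
for $\lambda\in(\lambda_1,\lambda_2)$ the solutions that lie left and right form
Lagrangian subspaces $\ell(x;\lambda)$ and $\tilde\ell(x;\lambda)$. These converge to
solution paths $\ell_i$ and $\tilde\ell_i$ as $\lambda\to\lambda_i$, and for all
$r_1,r_2$,
\begin{equation}\label{lp-formula}
\mas(r_1,r_2;\R)=\N^*+\iota(\tilde\ell_1,r_1,\ell_1)+\iota(\ell_2,r_2,\tilde\ell_2),
\end{equation}
where the arguments of $\iota$ are evaluated at $x=0$.
\end{theorem}

Thus every pair of solution paths gives $\N^*$ to within $2n$. The count is exact whenever
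$r_i\in\{\ell_i,\tilde\ell_i\}$ for $i=1,2$. In particular
$\N^*=\mas(\ell_1,\ell_2;\R)$, which involves no target space. The theorem applies to the
three families of systems treated in \cite{Ho2020}, and for the Sturm-Liouville and
fourth-order families it allows $\lambda_2$ to be the edge of the essential spectrum
(Remark \ref{lp-remark}).

\begin{remark}
Our hypotheses are not a subset of those in \cite{Ho2020}: we have added {\bf (C)} and the
inequalities in {\bf (A)}. Both hold in all three families just mentioned. The
inequality $\B_\lambda\ge0$ near infinity cannot be dropped once {\rm (B2)} is removed,
even under {\rm (B3)} (Section \ref{pump-example}). The natural strengthening of Theorem
\ref{main-theorem} would omit {\bf (C)}, and this is false, both for $W=I_{2n}$ and for
Sturm-Liouville systems (Sections \ref{l2-example} and \ref{string-example}).
\end{remark}

We now place these results among earlier work. For asymptotically hyperbolic systems,
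spectral flow formulas are due to Waterstraat \cite{Wa2015} and Hu and Portaluri
\cite{HP2017}. Recent Morse index theorems for singular Sturm-Liouville systems appear in
\cite{HPW2025,OZ2026}. The idea of comparing solutions at two different values of
$\lambda$ is the renormalized oscillation theory of Gesztesy, Simon, and Teschl
\cite{GST1996}. For scalar Sturm-Liouville operators they proved the formula of Remark
\ref{nullity-remark} whenever the two solutions exist, and they also considered other
pairs of solutions. Dirac operators were treated in \cite{Te1998}. The endpoint
convention in (\ref{mas-r}) and the notion of nonoscillation used below are matrix
versions of those of Kr\"uger and Teschl \cite{KT2009}.

The closest results for systems are the following. Gesztesy and Zinchenko \cite{GZ2017}
proved the formula for linear pencils in the limit-point case, with $\lambda_1$ and
$\lambda_2$ in the resolvent set. Howard and Sukhtayev \cite{HS2022} allowed boundary
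conditions at singular endpoints. Assuming that $[\lambda_1,\lambda_2]$ misses the
essential spectrum, they showed $\N([\lambda_1,\lambda_2))\ge\mas$, with equality if
neither endpoint is an eigenvalue. In \cite{HS2025} they extended their approach to
nonlinear pencils, again on closed intervals missing the essential spectrum, with
$\B_\lambda\ge0$ everywhere and an Atkinson condition on every subinterval. Theorems
\ref{main-theorem} and \ref{lp-theorem} remove the restrictions on the endpoints and the
Fredholm hypothesis, and Theorem \ref{main-theorem} needs no local Atkinson condition. We
do not treat the $\lambda$-dependent boundary conditions of \cite{HS2025}.

Several ideas in the proofs have antecedents. Truncation by means of a solution at another
spectral value goes back to Stolz and Weidmann \cite{SW1993}. The use of square-integrable
solutions to exclude continuous spectrum is from \cite{We1987}. Formula
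(\ref{lp-formula}) is analogous to the singular separation theorems of \cite{SSH2019}, with
$\ell_i$ and $\tilde\ell_i$ in the role of principal solutions. We also note that
continuity in $\lambda$ is not a formal consequence of {\bf (B)}: square-integrable
solutions can exist throughout an interval that meets the essential spectrum
\cite{Re1996}.

Section \ref{maslov-section} collects the properties of the Maslov index that we use.
Theorems \ref{main-theorem} and \ref{target-theorem} are proved in Section
\ref{main-section}, and Theorem \ref{lp-theorem} in Section \ref{lp-section}. Section
\ref{example-section} contains the counterexamples.

\section{The Maslov Index}\label{maslov-section}

We work on the universal cover of the Lagrangian Grassmannian $\Lambda(n)$. The material
of this section is essentially standard (see \cite{Ar1985,CLM1994}), and we include
proofs in order to fix signs. The words increasing and decreasing are meant in the weak
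sense.

The map $U$ is a diffeomorphism of $\Lambda(n)$ onto the unitary group, and
$\dim\ker(U(\ell)U(\ell')^{-1}-I_n)=\dim(\ell\cap\ell')$. Let
\[
\hat\Lambda=\{p=(\ell,\theta):e^{i\theta}=\det U(\ell)\},\qquad
\tau(\ell,\theta)=(\ell,\theta+2\pi).
\]
We apply $U$, $\angle$, $\iota$, and $\cap$ to points of $\hat\Lambda$ through the
underlying subspaces. Define the integers
\[
m(p,q)=\frac{\theta(p)-\theta(q)-\angle(p,q)}{2\pi},\qquad
m^-(p,q)=m(p,q)-\dim(p\cap q).
\]
Then $m(p,p)=0$, $m(\tau^jp,\tau^kq)=m(p,q)+j-k$, and
\begin{equation}\label{cocycle}
m^-(p,q)=-n-m(q,p),\qquad m(p,r)=m(p,q)+m(q,r)+\iota(p,q,r).
\end{equation}
The Maslov index in \cite{Ho2020} is the counterclockwise spectral flow of
$-U(\ell)U(\ell')^{-1}$ through $-1$. At the endpoints it counts counterclockwise arrivals
and clockwise departures. Hence, for continuous lifts $p,q$ of paths $\ell,\ell'$,
\begin{equation}\label{mas-m}
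\mas(\ell,\ell';[a,b])=m(p(b),q(b))-m(p(a),q(a)).
\end{equation}

A matrix $S$ is symplectic if $S^*JS=J$. A path of symplectic matrices starting at the
identity lifts to homeomorphisms of $\hat\Lambda$ that commute with $\tau$. A \emph{chart}
is a map $M\mapsto\ran S\binom{I_n}{M}$, with $S$ symplectic and $M$ self-adjoint. Any two
Lagrangian subspaces lie in a common chart. A $C^1$ path is \emph{positive} if its frames
satisfy $-\X^*J\dot\X\ge0$. This is equivalent to $\dot M\ge0$ in a chart, and to
$-iU^{-1}\dot U\ge0$. Finally, we write $q\le p$ if $m(p,q)\ge0$.

\begin{lemma}\label{index-lemma}
\begin{enumerate}[(a)]
\item The function $m$ is upper semicontinuous and $m^-$ is lower semicontinuous. Both
are locally constant on each set of pairs with a given dimension of intersection, and both
are invariant under lifted symplectic maps.
\item If $p,q$ lie in one sheet over a chart, then $-m(p,q)$ and $-m^-(p,q)$ are the
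numbers of negative and of nonpositive eigenvalues of $M_p-M_q$.
\item The relation $\le$ is a closed partial order, and $q\le p$ if and only if a positive
path leads from $q$ to $p$. In that case $\|U(p)-U(q)\|\le\theta(p)-\theta(q)$. Both $m$
and $m^-$ increase in the first argument and decrease in the second.
\item $0\le\iota\le n$.
\item Let $p_k\to p$ and $q_k\to q$. If $p_k\ge p$ and $q_k\le q$, then
$m(p_k,q_k)=m(p,q)$ for large $k$. If $p_k\le p$ and $q_k\ge q$, then
$m^-(p_k,q_k)=m^-(p,q)$ for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\angle$ is discontinuous only through eigenvalues leaving $1$
clockwise, each of which adds $2\pi$. This gives the first two assertions. Invariance
follows because symplectic maps preserve dimensions of intersections.

(b) The symplectic group is connected, so we may take $S=I_{2n}$. The pairs for which
$M_p-M_q$ has a given inertia form a connected set, so by (a) we may take both matrices
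diagonal. The claim then follows from $U=e^{2i\arctan M}$.

(c) By (b), $m(\cdot,q)$ and $m^-(\cdot,q)$ increase along positive paths. Conversely,
if $m(p,q)\ge0$, there is $A\ge0$ with $e^{iA}=U(p)U(q)^{-1}$ and
$\tr A=\theta(p)-\theta(q)$. The path $e^{itA}U(q)$, $0\le t\le1$, is positive and leads
from $q$ to $p$, and $\|U(p)-U(q)\|\le\tr A$. Monotonicity in the first argument,
transitivity, and antisymmetry follow. Monotonicity in the second argument follows from
(\ref{cocycle}), and closedness from (a).

(d) Choose lifts with $m(p,q)=m(q,r)=0$. Then $r\le q\le p$, so
$\iota(p,q,r)=m(p,r)\ge0$. Applying this lower bound to $(q,p,r)$ gives
$0=m(q,r)\ge m(q,p)+m(p,r)\ge-n+\iota(p,q,r)$.

(e) Combine the semicontinuity in (a) with the monotonicity in (c).
\end{proof}

By (c), a monotone family on which $\theta$ is bounded converges, and a point lying
between two nearby points is close to both.

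For a locally integrable self-adjoint coefficient $B$, let $T_B(s,x)$ be the lifted
propagator of $Jy'=By$ that carries data at $x$ to data at $s$. It is continuous in
$(s,x)$ and in $B\in L^1_{\loc}$. We abbreviate $T_\lambda=T_{\B(\lambda)}$, and we
regard solution paths as lifted to $\hat\Lambda$.

Suppose $B$ depends differentiably on a parameter $t$, and $\Y(\cdot;t)$ is a solution
frame whose range at $x$ is a fixed Lagrangian subspace. Integrating
$(\Y^*J\partial_t\Y)'=\Y^*(\partial_tB)\Y$ gives
\begin{equation}\label{variation}
-\Y(s;t)^*J\partial_t\Y(s;t)=\int_s^x\Y^*(\partial_tB)\Y\,d\xi .
\end{equation}
In a chart at $s$, the left side is $\partial_tM$.

\begin{lemma}\label{comparison-lemma}
Let $B_0\le B_1$ on an interval. For $s\le x$ in this interval,
\[
T_{B_0}(s,x)q\le T_{B_1}(s,x)q,\qquad T_{B_0}(x,s)q\ge T_{B_1}(x,s)q.
\]
Let $r_j$ be a solution path for $B_j$, and fix any $s$. As $x$ increases in the interval,
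$T_{B_0}(s,x)r_1(x)$ decreases, while $T_{B_1}(s,x)r_0(x)$, $m(r_0(x),r_1(x))$, and
$m^-(r_0(x),r_1(x))$ increase.
\end{lemma}

\begin{proof}
For the first assertion apply (\ref{variation}) to $B_0+t(B_1-B_0)$. For $x<x'$ it gives
$T_{B_0}(x,x')r_1(x')\le r_1(x)$ and $T_{B_1}(x,x')r_0(x')\ge r_0(x)$. The remaining
assertions follow by invariance.
\end{proof}

In particular the limit (\ref{mas-r}) exists, since the quantity under the limit is
$m^-(r_1(b),r_2(b))-m(r_1(a),r_2(a))$.

\begin{definition}
A pair with $B_0\le B_1$ near $\pm\infty$ is \emph{nonoscillatory} there if
$m(r_0(x),r_1(x))$ stays bounded as $x\to\pm\infty$. An interval $[\alpha,\beta]\subset I$
is nonoscillatory if $(\B(\alpha),\B(\beta))$ is nonoscillatory at both ends.
\end{definition}

By (\ref{cocycle}), this does not depend on the solution paths, and nonoscillation of
$(B_0,B_1)$ and $(B_1,B_2)$ implies that of $(B_0,B_2)$. By Lemma \ref{comparison-lemma},
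applied to paths with a common initial point, any ordered pair lying between a
nonoscillatory pair is nonoscillatory. For a nonoscillatory pair, the two monotone paths in
Lemma \ref{comparison-lemma} converge. Finally, $\mas(r_1,r_2;\R)<\infty$ if and only if
$I$ is nonoscillatory.

We will use two symmetries. The substitution $y(x)\mapsto y(-x)$ exchanges the ends and
reverses the order of the coefficients. The substitution $y\mapsto\diag(I_n,-I_n)y$
reverses both the order of the coefficients and the order on $\hat\Lambda$. We will also
\emph{normalize} a given coefficient $B_0$ to zero by writing $y=\Phi z$, with $\Phi$ a
symplectic fundamental matrix for $B_0$. This replaces $B$ by $\Phi^*(B-B_0)\Phi$ and $H$
by $\Phi^*H\Phi$, and it preserves indices and boundary forms.

To verify Remark \ref{nullity-remark}, normalize $\B(\lambda_1)$ to zero. Then $r_1$ is
constant, and in a chart $r_2$ satisfies $M'=-\Y^*H\Y$ with $\Y=S\binom{I_n}{M}$. If
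$v^*Mv$ were constant on an interval for some $v\neq0$, then $\Y v$ would be a constant
solution annihilated by $H$ there. So $M$ is strictly decreasing, and the remark follows
from Lemma \ref{index-lemma}(b).

\section{Proof of Theorems \ref{main-theorem} and \ref{target-theorem}}\label{main-section}

We will use the following elementary fact. If $-CH\le K\le CH$, then
$K=H^{1/2}EH^{1/2}$ with $\|E\|\le C$. Consequently
$|\int z^*Ky|\le C\|y\|_H\|z\|_H$ and $\D^\pm(B+K,H)=\D^\pm(B,H)$.

\subsection{Recovering the decaying solutions}

The main analytic step shows that a solution path, pulled back from infinity by a smaller
coefficient, converges to the decaying subspace for that coefficient.

\begin{lemma}\label{key-lemma}
Let $B_0\le B_1\le B_2$ near $+\infty$, with $(B_0,B_2)$ nonoscillatory there. Set
$H=B_1-B_0$ and $\D=\D^+(B_0,H)$. Let $\X_0\in L^2_H$ be a Lagrangian solution frame for
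$B_0$, and let $r$ be a solution path for $B_2$. Assume one of the following.
\begin{enumerate}[(i)]
\item The boundary form vanishes on $\D$.
\item $B_2=B_1$, the path $r$ has a solution frame $\X_1\in L^2_H$, and
$[y,\X_0]_+=0$ for every $y\in\D$ with $[y,\X_1]_+=0$.
\end{enumerate}
Then, as $x\to+\infty$, $T_{B_0}(s,x)r(x)$ converges to a point over $\ran\X_0(s)$.
\end{lemma}

\begin{proof}
Normalize $B_0$ to zero. Then $\X_0$ is constant and $r(x)$ decreases to a limit
$r_\infty$. After a constant symplectic change of variables, $r_\infty$ lies over
$\ran\binom{I_n}{0}$. We must show that $\X_0^*J\binom{I_n}{0}=0$.

For large $s$, for $c\ge s$, and for $t\in[0,1]$, Lemma \ref{comparison-lemma} gives
\[
r_\infty\le r(c)\le T_{tH}(s,c)r(c)\le r(s).
\]
Fix $s$ so large that all points between $r_\infty$ and $r(s)$ lie in one sheet over the
chart with $S=I_{2n}$. Let $M_c(t)$ be the coordinate of $T_{tH}(s,c)r(c)$, and $M^s$ that of
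$r(s)$. Then $0\le M_c(t)\le M^s$, and $M_c(t)$ increases in $t$ and decreases in $c$. Put
$M_\infty(t)=\lim_cM_c(t)$. Since $0\le M_\infty(t)\le M_c(t)$, with $M_c$ continuous and
$M_c(0)\to0$ as $c\to\infty$, we have $M_\infty(0+)=0$.

For $c\le\infty$, let $\Y_c(\cdot;t)$ solve $J\Y'=tH\Y$ with
$\Y_c(s;t)=\binom{I_n}{M_c(t)}$. By (\ref{variation}), for finite $c$,
\begin{equation}\label{m-derivative}
\partial_tM_c(t)=\int_s^c\Y_c^*H\Y_c\,dx.
\end{equation}
Let $g(t)=\liminf\tr\partial_tM_c(t)$, as $c\to\infty$ through the integers. Fatou's lemma
gives $\int_0^1g\le\tr M^s$. Hence there is a sequence $t_k\downarrow0$ with
$t_kg(t_k)\to0$.

Fix $t$ with $g(t)<\infty$. Along a sequence of values $c$, the functions
$\mathbf 1_{[s,c]}\Y_c$ are bounded in $L^2_H$ and converge locally uniformly to
$\Y_\infty$. They therefore converge weakly, and
\begin{equation}\label{g-bound}
\tr\int_s^\infty\Y_\infty^*H\Y_\infty\,dx\le g(t).
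\end{equation}
In particular the columns of $\Y_\infty$ belong to $\D$. In case (ii), $\X_1^*J\Y_c$
vanishes at $x=c$, so
\[
\X_1(s)^*J\Y_c(s;t)+(t-1)\int_s^c\X_1^*H\Y_c\,dx=0 .
\]
Passing to the limit gives $[\Y_\infty,\X_1]_+=0$. In both cases we conclude that
$[\Y_\infty,\X_0]_+=0$, which means
\[
\X_0^*J\binom{I_n}{M_\infty(t)}=-t\int_s^\infty\X_0^*H\Y_\infty\,dx .
\]
By (\ref{g-bound}), the right side is $O(t\,g(t)^{1/2})$. Letting $t=t_k\to0$ completes
the proof.
\end{proof}

For the rest of this section we assume {\bf (A)}--{\bf (D)}.

\begin{lemma}\label{half-line-lemma}
For $[\alpha,\beta]\subset I$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(\B(\alpha),\B(\beta))$ is nonoscillatory at $+\infty$.
\item $\tilde\ell$ has a continuous lift $\tilde p$ on $\R\times[\alpha,\beta]$, and
$\tilde p(x;\cdot)$ is increasing for every $x\ge R$.
\end{enumerate}
When they hold, for all $\lambda,\mu\in[\alpha,\beta]$ and $s\in\R$,
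\begin{equation}\label{tight}
\lim_{x\to+\infty}T_\lambda(s,x)\tilde p(x;\mu)=\tilde p(s;\lambda).
\end{equation}
The same is true at $-\infty$ for a lift $p$ of $\ell$, with $p(x;\cdot)$ decreasing for
$x\le-R$.
\end{lemma}

\begin{proof}
Under (ii) we have $m(\tilde p(x;\alpha),\tilde p(x;\beta))\le0$ for $x\ge R$, which
gives (i).

Assume (i), and let $r$ be a lift of $\tilde\ell(\cdot;\beta)$. By {\bf (B)} and
{\bf (C)}, Lemma \ref{key-lemma}(ii) applies to each pair $(\B(\lambda),\B(\beta))$. Thus
\[
q(s;\lambda):=\lim_{x\to+\infty}T_\lambda(s,x)r(x)
\]
lies over $\tilde\ell(s;\lambda)$. For $s\ge R$ it is a decreasing limit of continuous
increasing functions of $\lambda$. So $q(s;\cdot)$ is increasing and $\theta(q(s;\cdot))$
is upper semicontinuous. By Lemma \ref{index-lemma}(c), $q(s;\cdot)$ is right-continuous.
The symmetric construction, starting from $\tilde\ell(\cdot;\alpha)$, produces a
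left-continuous lift. Hence $\tilde\ell(s;\cdot)$ is continuous.

It follows that $q(s;\lambda)=\tau^kq(s;\lambda-)$ for an integer $k\ge0$. This integer
does not depend on $s$, because $q(s;\lambda)=T_\lambda(s,R)q(R;\lambda)$. But
\[
k\le m(q(s;\beta),q(s;\alpha))=m\big(T_\alpha(R,s)r(s),q(R;\alpha)\big),
\]
and the right side is zero for large $s$ by Lemma \ref{index-lemma}(e). So $\tilde p=q$ is
continuous, which proves (ii) and the case $\mu=\beta$ of (\ref{tight}). The case
$\mu=\alpha$ is symmetric, and the other values of $\mu$ lie between these two. The
statement at $-\infty$ follows by symmetry.
\end{proof}

\subsection{Counting on nonoscillatory intervals}

On a nonoscillatory interval we fix lifts $p,\tilde p$ as above and set
\[
\nu(\lambda)=m(p(x;\lambda),\tilde p(x;\lambda)),\qquad
\nu^-(\lambda)=m^-(p(x;\lambda),\tilde p(x;\lambda)).
\]
These do not depend on $x$, and their difference is the multiplicity of $\lambda$.

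\begin{lemma}\label{count-lemma}
If $[\alpha,\beta]$ is nonoscillatory, then it contains finitely many eigenvalues, and
\[
\N([\alpha,\beta))=\nu(\alpha)-\nu(\beta),\qquad
\N((\alpha,\beta))=\nu^-(\alpha)-\nu(\beta).
\]
\end{lemma}

\begin{proof}
Away from eigenvalues, $\nu$ is locally constant. Let $\lambda_0$ be an eigenvalue. By
{\bf (D)}, we can choose $c\ge R$ so that $\int_{-c}^cy^*\B_\lambda y\,dx>0$ for all its
eigenfunctions. Set
\[
p^c(\lambda)=T_\lambda(0,-c)p(-c;\lambda_0),\qquad
\tilde p^c(\lambda)=T_\lambda(0,c)\tilde p(c;\lambda_0),
\]
and let $D(\lambda)$ be the difference of their coordinates in a common chart. By
(\ref{variation}), $D'(\lambda_0)$ is negative definite on $\ker D(\lambda_0)$. Lemma
\ref{index-lemma}(b) shows that $m(p^c,\tilde p^c)=\nu^-(\lambda_0)$ just to the right of
$\lambda_0$, and $m^-(p^c,\tilde p^c)=\nu(\lambda_0)$ just to the left.

For $\lambda>\lambda_0$, Lemma \ref{half-line-lemma} gives $p(0;\lambda)\le p^c(\lambda)$
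and $\tilde p(0;\lambda)\ge\tilde p^c(\lambda)$. For $\lambda<\lambda_0$ these
inequalities are reversed. Together with semicontinuity, this gives, for $\lambda$ near
$\lambda_0$,
\[
\nu(\lambda)\le\nu^-(\lambda_0)\le\nu^-(\lambda)\quad(\lambda>\lambda_0),\qquad
\nu(\lambda)\le\nu(\lambda_0)\le\nu^-(\lambda)\quad(\lambda<\lambda_0).
\]
Since $\nu^-\le\nu$, all of these are equalities. Thus $\lambda_0$ is isolated, and $\nu$
is left-continuous and drops by the multiplicity immediately after $\lambda_0$.
\end{proof}

\begin{lemma}\label{closure-lemma}
Suppose that every compact subinterval of $(\alpha,\beta)\subset I$ is nonoscillatory, and
that $\N((\alpha,\beta))<\infty$. Then $p$ and $\tilde p$ converge to solution paths as
$\lambda\to\alpha$ and as $\lambda\to\beta$, and $[\alpha,\beta]$ is nonoscillatory. At
$\alpha$ and $\beta$, only the continuity of $\lambda\mapsto\B(\lambda)\in L^1_{\loc}$ is
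needed.
\end{lemma}

\begin{proof}
By Lemma \ref{count-lemma}, $\nu$ is bounded on $(\alpha,\beta)$. The function
$\theta(T_\lambda(R,-R)q)-\theta(q)$ is continuous on the compact set
$[\alpha,\beta]\times\Lambda(n)$. It follows that
$\theta(p(-R;\lambda))-\theta(\tilde p(R;\lambda))$ is bounded. The first term decreases
and the second increases, so each is bounded, and the limits exist. They satisfy
$\tilde p(x;\alpha+)\le\tilde p(x;\beta-)$ for $x\ge R$, which gives nonoscillation at
$+\infty$. The other end is symmetric.
\end{proof}

\subsection{Finitely many eigenvalues force nonoscillation}

\begin{lemma}\label{baire-lemma}
If $\N((\lambda_1,\lambda_2))<\infty$, then $I$ is nonoscillatory.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the interiors of the nonoscillatory subintervals of $I$, and
let $F=(\lambda_1,\lambda_2)\setminus\Omega$. Compact subintervals of $\Omega$ are
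nonoscillatory. By Lemma \ref{closure-lemma}, so is the closure of each component of
$\Omega$. Therefore $F$ has no isolated points, and it suffices to show that $F$ is
empty. Suppose it is not.

\emph{A uniform bound.} Take the frames orthonormal at $x=0$, and let
\[
N(\lambda)^2=\tr\int_{-\infty}^0\X^*W\X\,dx+\tr\int_0^\infty\tilde\X^*W\tilde\X\,dx .
\]
By {\bf (B)}, for any choice of frames and any $x$,
\begin{equation}\label{green}
-\tilde\X(x;\lambda)^*J\tilde\X(x;\mu)
=\int_x^\infty\tilde\X(\xi;\lambda)^*(\B(\mu)-\B(\lambda))\tilde\X(\xi;\mu)\,d\xi .
\end{equation}
At $x=0$ the right side has norm at most $C|\mu-\lambda|N(\lambda)N(\mu)$, and the same
estimate holds for $\X$. So if $\mu_j\to\lambda$ with $N(\mu_j)\le k$, then
$\ell(0;\mu_j)\to\ell(0;\lambda)$ and $\tilde\ell(0;\mu_j)\to\tilde\ell(0;\lambda)$.
Fatou's lemma then gives $N(\lambda)\le k$. Thus the sets $\{N\le k\}$ are closed.

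After the finitely many eigenvalues are removed, $F$ is still nonempty and locally
compact. By Baire's theorem there is an open interval $K$ that meets $F$, contains no
eigenvalue, and has $N$ bounded on $F\cap K$. In particular, the restrictions of $\ell$
and $\tilde\ell$ to $F\cap K$ are continuous.

\emph{Continuity on $K$.} We check right-continuity at $\lambda_0\in F\cap K$;
left-continuity is proved in the same way. If $\lambda_0$ is the left endpoint of a
component of $\Omega$, Lemma \ref{half-line-lemma} applies to the closure of that
component. Otherwise, any sequence $\mu_j\downarrow\lambda_0$ in $\Omega$ eventually lies
in components $(\alpha_j,\beta_j)$ whose endpoints belong to $F\cap K$ and tend to
$\lambda_0$.

Choose the lifts on $[\alpha_j,\beta_j]$ so that $p(0;\alpha_j)\to p_0$ and
$\tilde p(0;\alpha_j)\to\tilde p_0$. By continuity on $F\cap K$, there are integers
$k_j,\tilde k_j$ with
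\[
\tau^{k_j}p(0;\beta_j)\to p_0,\qquad \tau^{-\tilde k_j}\tilde p(0;\beta_j)\to\tilde p_0 .
\]
Transporting these relations to $x=\mp R$, where the lifts are monotone, shows that
$k_j,\tilde k_j\ge0$ for large $j$. Since $p_0\cap\tilde p_0=\{0\}$, for large $j$ we also
have
\[
k_j+\tilde k_j=\nu(\alpha_j)-\nu(\beta_j)=\N([\alpha_j,\beta_j))=0 .
\]
Hence $p(-R;\alpha_j)$ and $p(-R;\beta_j)$ have the same limit, and so does the
intermediate point $p(-R;\mu_j)$. The same holds for $\tilde p(R;\cdot)$. This proves
continuity.

\emph{Monotonicity on $K$.} Fix $x\ge R$, and locally in $\lambda$ choose the frames so
that $\tilde\X(x;\lambda)=S\binom{I_n}{M(\lambda)}$. The left side of (\ref{green}) is then
$M(\mu)-M(\lambda)$. Suppose $\lambda$ is a limit of points $\mu>\lambda$ in $F$. Along
these points, $\tilde\X(\cdot;\mu)$ is bounded in $L^2_W(x,\infty)$ and converges locally
uniformly. Dominated convergence on bounded intervals, and the Cauchy-Schwarz inequality
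on the tail, give
\[
\frac{M(\mu)-M(\lambda)}{\mu-\lambda}\to
\int_x^\infty\tilde\X(\xi;\lambda)^*\B_\lambda(\xi;\lambda)\tilde\X(\xi;\lambda)\,d\xi\ge0 .
\]
For any other $\lambda$, Lemma \ref{half-line-lemma} shows that $M$ increases on some
interval $[\lambda,\lambda+\epsilon)$. So for each vector $v$, the continuous function
$v^*Mv$ has a nonnegative upper right Dini derivative everywhere, and is therefore
increasing.

Thus Lemma \ref{half-line-lemma}(ii) holds on compact subintervals of $K$, and by symmetry
so does its counterpart at $-\infty$. This gives $K\subset\Omega$, a contradiction.
\end{proof}

\subsection{Completion of the proofs}

\emph{Proof of Theorem \ref{main-theorem}.} If $I$ is not nonoscillatory, then the Maslov
index is infinite, and so is $\N((\lambda_1,\lambda_2))$ by Lemma \ref{baire-lemma}.
Suppose $I$ is nonoscillatory. Continuity follows from Lemma \ref{half-line-lemma}. By
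that lemma, as $b\to+\infty$ and $a\to-\infty$,
\begin{equation}\label{two-limits}
T_{\lambda_1}(0,b)\tilde p(b;\lambda_2)\downarrow\tilde p(0;\lambda_1),\qquad
T_{\lambda_2}(0,a)p(a;\lambda_1)\downarrow p(0;\lambda_2).
\end{equation}
Invariance and Lemma \ref{index-lemma}(e) now give, for large $b$ and $-a$,
\[
m^-(p(b;\lambda_1),\tilde p(b;\lambda_2))=\nu^-(\lambda_1),\qquad
m(p(a;\lambda_1),\tilde p(a;\lambda_2))=\nu(\lambda_2).
\]
The Maslov index is the difference of these numbers, which is
$\N((\lambda_1,\lambda_2))$ by Lemma \ref{count-lemma}. \hfill$\square$

\medskip
\emph{Proof of Theorem \ref{target-theorem}.} Write $p_i^a=p(a;\lambda_i)$ and
$\tilde p_i^b=\tilde p(b;\lambda_i)$. By (\ref{mas-m}),
\begin{equation}\label{shelf}
\mas(\ell(\cdot;\lambda_i),\tilde\ell_i^b;[a,b])=m(p_i^b,\tilde p_i^b)-m(p_i^a,\tilde p_i^b),
\end{equation}
and $m(p_i^b,\tilde p_i^b)=\nu(\lambda_i)$. In view of Lemma \ref{count-lemma}, it remains
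to compute $h=m(p_1^a,\tilde p_1^b)-m(p_2^a,\tilde p_2^b)$. By (\ref{two-limits}) and Lemma
\ref{index-lemma}(e), we have $m(p_1^a,p_2^a)=m(\tilde p_2^b,\tilde p_1^b)=0$ for large
$-a$ and $b$. Two applications of (\ref{cocycle}) then give
\[
h=\iota(\ell_1^a,\ell_2^a,\tilde\ell_2^b)+\iota(\ell_1^a,\tilde\ell_2^b,\tilde\ell_1^b).
\]
If $\ell(a;\lambda)$ and $\tilde\ell(b;\lambda)$ are transversal throughout $I$, then
$h=0$ by Lemma \ref{index-lemma}(a). Under the last hypothesis of the theorem, each pair
on the right of (\ref{shelf}) eventually has the same dimension of intersection as its
limit. Lemma \ref{index-lemma}(a) then allows us to pass to the limit. \hfill$\square$

\medskip
We close the section with the promised criteria for {\bf (C)}, stated at $+\infty$.

\begin{lemma}\label{c-lemma}
Assume only {\bf (A)} and {\bf (B)}. Then {\bf (C)} holds at $+\infty$ for a given
$\lambda$, and all $\mu$, in each of the following cases.
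\begin{enumerate}[(i)]
\item The boundary form vanishes on $\D^+(\B(\lambda),W)$, and for some $\delta>0$ we have
$\B_\lambda\ge\delta W$ on all of $I$ for large $x$.
\item The frames satisfy the boundary conditions of a self-adjoint realization of
$Jy'-\B(\lambda)y=Wf$ with separated boundary conditions, and $0$ is not in its essential
spectrum.
\item $W=I_{2n}$ for large $x$, and (\ref{hammy}) has an exponential dichotomy on
$[0,\infty)$ at $\lambda$.
\item $n=1$ and the coefficients are real.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $H$ is comparable to $W$ for $\mu\ne\lambda$, so the two spaces $\D^+$
coincide.

In case (ii), let $\mathcal E$ consist of the elements of $\D^+(\B(\lambda),W)$ that
satisfy the boundary condition. In case (iii), let $\mathcal E$ be the whole space. In both
cases the boundary form vanishes on $\mathcal E$. Moreover, for every $g\in L^2_W$, some
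$w\in\mathcal E$ solves $Jw'-\B(\lambda)w=Wg$ for large $x$. In case (iii) the Green's
function provides $w$. In case (ii) we first add a compactly supported function to $g$, to
make it orthogonal to the finite-dimensional kernel.

Now let $y$ be as in {\bf (C)}, with $Jy'-\B(\lambda)y=Hf$. Since $H\le C|\mu-\lambda|W$,
we have $Hf=Wg$ for some $g\in L^2_W$. With $w$ as above, $y-w$ solves (\ref{hammy}), and
the constant $\tilde\X^*J(y-w)$ is zero. So $y-w$ is a combination of the columns of
$\tilde\X$, and $y\in\mathcal E$. The same applies to $z$, and hence $[y,z]_+=0$.

In case (iv), Weyl's alternative for the weight $H$ says that either the boundary form
vanishes or all solutions belong to $L^2_H$. In the latter case, normalize $\B(\lambda)$ to
zero. Then $H$ is integrable, so $y$ and $z$ have limits, and these lie in the Lagrangian
subspace $\ran\tilde\X$.
\end{proof}

\section{Limit-Point Systems}\label{lp-section}

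In this section we assume {\bf (LP1)} and {\bf (LP2)} and prove Theorem
\ref{lp-theorem}. We may take $R=0$. Note that $\lambda\mapsto\B(\lambda)$ is continuous
from $I$ to $L^1_{\loc}$, by monotonicity and dominated convergence.

Fix $\lambda\in(\lambda_1,\lambda_2)$, and let $\Phi$ be the fundamental matrix with
$\Phi(0)=I_{2n}$. Let $E^-$ and $E^+$ be the spaces of initial values of the solutions that
lie left and right. Both are isotropic by {\bf (LP2)}, so they have dimension at most $n$.
For compactly supported $f\in L^2_W$, put $v(f)=\int\Phi^*Wf\,dx$. By {\bf (LP2)}, $v$
maps onto $\C^{2n}$. Variation of constants shows that
\begin{equation}\label{range}
f\in\ran\mathcal L(\lambda)\iff Jv(f)\in E^-+E^+ .
\end{equation}
If $0\notin\sigma_{\ess}(\mathcal L(\lambda))$, the left side is equivalent to
$v(f)\perp E^-\cap E^+$. Then $\dim E^-+\dim E^+=2n$, so both dimensions equal $n$. By
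Lemma \ref{c-lemma}(i), it follows that {\bf (A)}--{\bf (D)} hold on any compact
subinterval of $(\lambda_1,\lambda_2)$ that consists of such points.

\subsection{Finiteness}

We first show that $\N^*<\infty$ if and only if $I$ is nonoscillatory. If $\N^*<\infty$,
Lemmas \ref{baire-lemma} and \ref{closure-lemma} show that $I$ is nonoscillatory. They also
provide solution paths $p_i$ and $\tilde p_i$, the limits of $p$ and $\tilde p$ as
$\lambda\to\lambda_i$.

Conversely, let $I$ be nonoscillatory, and fix $\lambda\in(\lambda_1,\lambda_2)$. For small
$\epsilon>0$, the coefficients $\B(\lambda)\pm2\epsilon W$ lie between $\B(\lambda_1)$ and
$\B(\lambda_2)$. We repeat the construction in the proof of Lemma \ref{key-lemma} with
\[
B_0=\B(\lambda)-2\epsilon W,\qquad B_1=B_2=\B(\lambda)+2\epsilon W,
\]
and any $r$. Up to (\ref{g-bound}), that construction used only nonoscillation. The
function $M_c$ is analytic in $t$, and Green's formula gives
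\[
\frac{M_c(t')-M_c(t)}{t'-t}=\int_s^c\Y_c(x;t)^*H\Y_c(x;t')\,dx .
\]
Applying $\partial_t\partial_{t'}$ at $t'=t$, we find
$\frac16\partial_t^3M_c=\int_s^c(\partial_t\Y_c)^*H\,\partial_t\Y_c\,dx\ge0$. Thus
$\tr\partial_tM_c$ is convex and nonnegative, and its integral over $[0,1]$ is at most
$\tr M^s$. Consequently
\[
g(t)\le\frac{\tr M^s}{2\min\{t,1-t\}},\qquad 0<t<1 .
\]
By (\ref{g-bound}), for every $|\eta|\le\epsilon$ the coefficient $\B(\lambda)+\eta W$ has
$n$ solutions that lie right. By symmetry it has $n$ solutions that lie left.

This linear pencil in $\eta$ therefore satisfies {\bf (A)}--{\bf (D)}. It is
nonoscillatory, so by Lemma \ref{count-lemma} it has finitely many eigenvalues in
$[-\epsilon,\epsilon]$. For every other $\eta$ in this interval, (\ref{range}) shows that
each compactly supported $f$ belongs to $\ran(\mathcal L(\lambda)-\eta)$. The spectral
measure $\rho_f$ of the operator part then satisfies
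$\int(u-\eta)^{-2}d\rho_f(u)<\infty$, so its symmetric derivative at $\eta$ is zero. The set
where the symmetric derivative of a finite measure vanishes is null for that measure. Hence
on $(-\epsilon,\epsilon)$, $\rho_f$ is carried by the finitely many eigenvalues. Since
such $f$ are dense, $0\notin\sigma_{\ess}(\mathcal L(\lambda))$.

Theorem \ref{main-theorem} now applies to every
$[\alpha,\beta]\subset(\lambda_1,\lambda_2)$. Let $r_\lambda$ be the solution path at
$\lambda$ through a fixed point at $x=0$. By (\ref{cocycle}), changing the two solution
paths changes (\ref{mas-r}) by at most $3n$. Using Lemma \ref{comparison-lemma}, we obtain
\[
\N((\alpha,\beta))\le\mas(r_\alpha,r_\beta;\R)+3n
\le\mas(r_{\lambda_1},r_{\lambda_2};\R)+3n .
\]
Thus $\N^*<\infty$. In particular, the theorem holds when $\N^*=\infty$.

\subsection{The index of an arbitrary pair}

Assume $\N^*<\infty$. In what follows, a path written without an argument is evaluated at
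$x=0$. We claim that
\begin{equation}\label{attract}
T_{\lambda_1}(0,x)r_2(x)\downarrow\tau^k\tilde p_1\quad\text{as }x\to+\infty,
\qquad k=m(r_2,\tilde p_2).
\end{equation}
After changing the lift of $r_2$, we may assume $k=0$. Then
$r_2(x)\ge\tilde p_2(x)\ge\tilde p_1(x)$ for $x\ge0$. So the limit $q$ in (\ref{attract}),
which exists by nonoscillation, satisfies $q\ge\tilde p_1$.

By Lemma \ref{index-lemma}(e), we can fix $\mu\in(\lambda_1,\lambda_2)$ with
$m(r_2,\tilde p(0;\mu))=0$. Apply Lemma \ref{key-lemma}(i) with $B_0=\B(\mu)$,
$B_2=\B(\lambda_2)$, and $B_1=\B(\mu')$ for some $\mu'\in(\mu,\lambda_2)$. It shows that
$T_\mu(0,x)r_2(x)$ decreases to $\tau^j\tilde p(0;\mu)$ for some integer $j$. This limit
lies between $\tilde p(0;\mu)$ and $r_2$, so $j=0$.

For $\lambda\in(\lambda_1,\lambda_2)$ and $0\le s\le x$, Lemma \ref{comparison-lemma} gives
\[
q\le T_{\lambda_1}(0,x)r_2(x)\le T_\lambda(0,s)T_\mu(s,x)r_2(x).
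\]
Letting $x\to\infty$ yields $q\le T_\lambda(0,s)\tilde p(s;\mu)$. Letting $s\to\infty$ and
using (\ref{tight}) yields $q\le\tilde p(0;\lambda)$. Finally, letting
$\lambda\to\lambda_1$ yields $q\le\tilde p_1$. This proves (\ref{attract}).

By the symmetry $y(x)\mapsto y(-x)$, we also have
$T_{\lambda_2}(0,x)r_1(x)\downarrow\tau^{m(r_1,p_1)}p_2$ as $x\to-\infty$. Lemma
\ref{index-lemma}(e) and (\ref{cocycle}) now give
\begin{align*}
\mas(r_1,r_2;\R)&=m^-(r_1,\tilde p_1)-m(r_2,\tilde p_2)-m(r_1,p_1)-m(p_2,r_2)\\
&=m^-(p_1,\tilde p_1)-m(p_2,\tilde p_2)
+\iota(\tilde\ell_1,r_1,\ell_1)+\iota(\ell_2,r_2,\tilde\ell_2).
\end{align*}
Again by Lemma \ref{index-lemma}(e), $m^-(p_1,\tilde p_1)=\nu^-(\alpha)$ for $\alpha$ near
$\lambda_1$, and $m(p_2,\tilde p_2)=\nu(\beta)$ for $\beta$ near $\lambda_2$. Their
difference is $\N^*$ by Lemma \ref{count-lemma}. This proves (\ref{lp-formula}). Since
$\iota\ge0$, with both terms vanishing for $r_i=\ell_i$, the minimum formula follows.
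\hfill$\square$

\begin{remark}\label{lp-remark}
Suppose that, for large $|x|$, the integrals $\int_x^{x+1}(|\B(\lambda)|+|W|)$ are bounded
and all solutions satisfy $\int_x^{x+1}y^*Wy\ge\delta|y(x)|^2$ with a fixed $\delta>0$.
Variation of constants then gives
\[
|y(x)|\le C'\big(\|y\|_{L^2_W(x,x+1)}+\|f\|_{L^2_W(x,x+1)}\big)
\]
for $y\in\D^\pm(\B(\lambda),W)$. So $y\to0$, and {\bf (LP2)} holds. This covers matrix
Schr\"odinger and Dirac operators with arbitrary bounded potentials. It also covers the
Sturm-Liouville, differential-algebraic, and fourth-order systems of \cite{Ho2020}, with
$W=\B_\lambda(\cdot;\lambda_0)$ for any interior $\lambda_0$. Indeed, their coefficients
converge at $\pm\infty$, and the limiting systems satisfy the required inequality.
\end{remark}

\section{Counterexamples}\label{example-section}

\subsection{Limiting target spaces}\label{morse-example}

Consider $-\phi''+(e^{2x}-3e^x)\phi=\lambda\phi$ on $I=[-2,-1]$, with $y=(\phi,\phi')$.
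Hypotheses (B1)--(B3) hold. The space $\ell_-(\lambda)$ has slope $\sqrt{-\lambda}$, and
both $\ell_+(\lambda)$ and $\tilde\ell_+(\lambda)$ are the Dirichlet space. The ground state
is $\phi=\exp(x-e^x)$, with $\lambda=-1$, so $\N([-2,-1))=0$.

At $\lambda=-1$ the slope $\phi'/\phi=1-e^x$ tends to $-\infty$. This is a clockwise
arrival at the target, and the index is $0$. At $\lambda=-2$ the solution that lies left is
positive and does not lie right, so its slope tends to $+\infty$. This is a counterclockwise
arrival, and the index is $1$. The right side of (\ref{howard}) is therefore $1$. Here
(\ref{limit-dimension}) fails at $\lambda_1$.

\subsection{Monotonicity near infinity}\label{pump-example}

Let $n=1$, $W=I_2$, and $\Sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Set $\B=e^{-\lambda J}\Sigma e^{\lambda J}$ for $x<0$ and $\B=\Sigma$ for $x>0$. Then
$\X=e^xe^{-\lambda J}\binom10$ for $x\le0$ and $\tilde\X=e^{-x}\binom01$ for $x\ge0$. For
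$c\ge0$ we have $\int_{-\infty}^c\X^*\B_\lambda\X\,dx=1$. So (B1) and (B3) hold, and there
are exponential dichotomies on both half-lines.

The eigenvalues are $\frac\pi2+\pi\mathbb Z$. Thus $\N((0,k\pi))=k$, although
$\B(k\pi)=\B(0)$ for every $k$. No formula that uses only the equations at $\lambda_1$ and
$\lambda_2$ can give this count.

\subsection{Assumption (C) for square-integrable solutions}\label{l2-example}

Let $n=2$, $W=I_4$, $I=[-2,0]$, and $y=(u_1,u_2,w_1,w_2)$. For $x>0$ consider the
Hamiltonian system
\begin{align*}
u_1'&=u_1+u_2, & u_2'&=-3u_1-2u_2+e^{11x}w_2,\\
w_1'&=-w_1+3w_2, & w_2'&=-w_1+2w_2-\lambda u_2,
\end{align*}
for which $\B_\lambda=\diag(0,1,0,0)$. For $x<0$ take $y'=(2\mathcal P-I_4)y$, where
$\mathcal P$ is the orthogonal projection onto the Lagrangian subspace
$\ell_*=\{u_2=0,\ w_1=-2u_1\}$. This system is also Hamiltonian, and
$\ell(0;\lambda)=\ell_*$. Assumption {\bf (A)} holds.

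At $\lambda=0$ the solutions with $w=0$ decay exponentially as $x\to+\infty$. Hence
$\tilde\ell(x;0)=\{w=0\}$ for $x\ge0$. For $\lambda<0$, put $v=u_1$, so that $u_2=v'-v$ and
$w_2=e^{-11x}(v''+v'+v)$. On $x>0$ the system is the Euler-Lagrange equation of
\[
E_\lambda(v)=\int_0^\infty\Big(e^{-11x}|v''+v'+v|^2+|\lambda|\,|v'-v|^2\Big)dx .
\]
For $v\in H^1(0,\infty)$,
\[
\int_0^\infty|v'-v|^2dx=\|v\|_{H^1}^2+|v(0)|^2\ge2|v(0)|^2 .
\]
So $E_\lambda$ has a minimizer in $H^1\cap H^2_{\loc}$ for each prescribed $u(0)$. The
corresponding solution has $u,w_2\in L^2$, and $w_1\in L^2$ by the third equation. This
proves {\bf (B)}. An eigenfunction with $u_2=0$ on $x>0$ would have $v$ a multiple of
$e^x$, and so would vanish. This proves {\bf (D)}.

Let $e(\lambda)$ be the minimum for $u(0)=(1,0)$. Integration by parts gives
$e(\lambda)=-w_1(0)$. The function $e$ is concave, hence continuous, on $(-\infty,0)$. It
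satisfies $2|\lambda|\le e(\lambda)\le C'|\lambda|$, where the upper bound comes from using
the solution at $\lambda=0$ as a test function. Thus $e(\lambda)=2$ for some
$\lambda\in[-1,0)$, and this $\lambda$ is an eigenvalue. So $\N((-2,0))\ge1$.

However, $\ell(x;-2)$ and $\tilde\ell(x;0)$ never intersect. For $x\le0$ this follows from
$\ell_*\cap\{w=0\}=\{0\}$. Suppose that a solution at $\lambda=-2$ has $y(0)\in\ell_*$ and
$w(c)=0$, with $c>0$. Then $v$ is in the kernel of the form
\[
\mathfrak q(\psi)=-2|\psi(0)|^2+\int_0^c\Big(e^{-11x}|\psi''+\psi'+\psi|^2+2|\psi'-\psi|^2\Big)dx
\]
on $\{\psi\in H^2(0,c):\psi'(0)=\psi(0)\}$. Since $\mathfrak q(e^x)<-1$, we have
\[
\mathfrak q(v-v(0)e^x)=|v(0)|^2\mathfrak q(e^x)\le-|v(0)|^2 .
\]
But $\mathfrak q$ is positive definite on the functions with $\psi(0)=0$. Hence $v=0$, and
then $y=0$. The Maslov index in (\ref{main-formula}) is therefore zero, and Theorem
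\ref{main-theorem} is false without {\bf (C)}.

\subsection{Sturm-Liouville systems}\label{string-example}

For a scalar Sturm-Liouville operator with separated boundary conditions, suppose that
solutions at $\lambda_1<\lambda_2$ satisfy the left and right boundary conditions
respectively. The theorem of \cite{GST1996} says that the number of zeros of their Wronskian
is the rank of the spectral projection onto $(\lambda_1,\lambda_2)$. We show that this
fails for $2\times2$ systems, when zeros are counted by nullity.

Identify $\R^2$ with $\C$ in order to define two real vector functions on $[0,\infty)$:
\[
w=e^{(-1+i)x},\qquad u=e^{(1+i)x}\big(3-2e^{-x}+i(3-e^{-x})\big).
\]
Their Euclidean products are $u\cdot w=3-2e^{-x}$ and $u\cdot w'=u'\cdot w=e^{-x}$. Let
$\Pi_v$ be the orthogonal projection of $\R^2$ onto $v^\perp$, and set
\[
Q=e^xw'w'^T+e^{-x}\Pi_u,\qquad P^{-1}=e^xu'u'^T+\Pi_w .
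\]
These matrices are smooth and positive definite, with $\|Q\|\le3e^{-x}$, $Pu'=w$, and
$w'=Qu$. Since $u(0)\cdot w(0)>0$, there is a real matrix $G>0$ with $Gu(0)=w(0)$. Consider
\[
-(P\phi')'=\lambda Q\phi\quad\text{on }(0,\infty),\qquad P(0)\phi'(0)=G\phi(0).
\]
The function $u$ solves this problem at $\lambda=-1$, and $\int_0^\infty u^TQu\,dx=1$. The
constant vectors solve the equation at $\lambda=0$ and also belong to $L^2_Q$.

Since $w\to0$, the real span of $u$ and the constants is isotropic for the boundary form
at $\infty$. We can therefore choose a self-adjoint boundary condition at $\infty$ that is
satisfied by all of these functions. For the resulting operator, $-1$ is an eigenvalue.

On the other hand, every nontrivial solution at $\lambda=-2$ that satisfies the condition
at $0$ has
\[
\phi(x)^*P(x)\phi'(x)=\phi(0)^*G\phi(0)+\int_0^x\big(\phi'^*P\phi'+2\phi^*Q\phi\big)d\xi>0 .
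\]
So $P\phi'$ never vanishes. The matrix Wronskian of these solutions with the constants is
therefore invertible for every $x\ge0$, although $(-2,0)$ contains an eigenvalue.

\end{document}
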